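# Tensor products of affine group schemes over arbitrary fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer and Carlson described the tensor product of two commutative affine group schemes over a perfect field by computing its unipotent and multiplicative factors separately. We determine the tensor product of any number of commutative affine group schemes over any field of characteristic $p$. Over an imperfect field it is in general a non-split extension. One formula in Dieudonné modules gives the whole group, extension included. We deduce criteria for unipotence and for splitting, and show that the tensor product is not associative.

## 1. Introduction

An *affine group* is a commutative affine group scheme over a field $k$, not necessarily of finite type. The tensor product $G_1\otimes\dots\otimes G_r$ is the universal affine group receiving a multilinear morphism from $G_1\times\dots\times G_r$. Fields of characteristic $0$ are perfect and are treated in [BC], so we assume $\operatorname{char}k=p>0$.

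### 1.1. Previous results

For finite $G_j$, Pink proved that the tensor product exists over any field (see [H2]). Over a perfect field, Hedayatzadeh [H1], building on Pink's work, computed its Dieudonné module. The corresponding operation on modules also appears in work of Goerss [Go].

The most general computation I know is that of Bauer and Carlson [BC], for two affine groups over a **perfect** field. They use that every affine group is then a product of a unipotent group and a group of multiplicative type. They give a Dieudonné module for the unipotent factor of $G_1\otimes G_2$, and a sum of four Galois modules for the multiplicative factor.

Over imperfect fields, Schoeller [Sc] classified unipotent groups. Takeuchi [Ta] classified all affine groups, using a ring built from Schoeller's ring and the Galois group. For finite groups there are Dieudonné theories over more general bases [BM, dJ, MM, KM], but already $\alpha_p\otimes\alpha_p$ is not finite. I know of no general formula for tensor products over an imperfect field in any of these theories.

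### 1.2. Dieudonné modules over $k$

Put $k_m=k^{1/p^m}$, $K=\bigcup k_m$ and $W=W(K)$, with Frobenius $\sigma$. Fix a $p$-basis $B$ of $k$, possibly infinite. Let $C\subset W(k)\subset W$ be the Cohen ring of $k$ containing the Teichmüller lifts $[t]$, $t\in B$. We use the following standard facts [Bo, §2; BM, §1; Sc].

- We have $\sigma C\subset C$, and $C_m=\sigma^{-m}C$ is the Cohen ring of $(k_m,B^{1/p^m})$. The ring $W$ is faithfully flat over $C_m$, and $W/p^n=\bigcup_m C_m/p^n$.
- There are unique derivations $\partial_t$ of $C_1$ with $\partial_t[s^{1/p}]=\delta_{st}[s^{1/p}]$ for $s,t\in B$. Modulo $p^n$, each element is killed by almost all $\partial_t$. On $C$ we have $\partial_t=p\,\sigma\partial_t\sigma^{-1}$.

A *form* of a torsion $W$-module $D$ is a $C$-submodule $M$ with $W\otimes_CM=D$. By faithful flatness, $C_mM=C_m\otimes_CM$ and
$$WN\cap C_mM=C_mN\qquad\text{for every submodule }N\subset M.\tag{1}$$
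In particular, a form contained in another form equals it.

A *classical module* is a $W$-module $D$ with a $\sigma$-linear $F$ and a $\sigma^{-1}$-linear $V$, such that $FV=VF=p$ and every element is *$V$-finite*, meaning that it lies in a $V$-stable submodule of finite length.

**Definition.** A *Dieudonné module over $k$* is a form $M$ of a classical module $D$, together with additive operators $\theta_t$ ($t\in B$) on $C_1M$, such that:

1. $FM\subset M$ and $VM\subset C_1M$;
2. $\theta_t(cx)=c\,\theta_tx+\partial_t(c)x$ for $c\in C_1$, $x\in C_1M$, and each $x$ is killed by almost all $\theta_t$;
3. $\theta_tx=F\theta_tVx$ for $x\in M$.

Morphisms are maps of classical modules that preserve the forms and commute with the $\theta_t$. For perfect $k$ these objects are just the classical modules. We usually omit the index $t$, and call $x$ *horizontal* if all $\theta_tx$ vanish. Given axioms 1 and 2, the map $\theta-F\theta V$ is $C$-linear, so axiom 3 can be checked on generators.

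The derivation $\partial^{(m)}=\sigma^{-m}\partial\sigma^m$ of $C_{m+1}$ restricts to $p^m\partial$ on $C_1$. Define $\theta^{(m)}$ on $C_{m+1}M$ by
$$\theta^{(m)}(cx)=\partial^{(m)}(c)x+p^mc\,\theta x\qquad(c\in C_{m+1},\ x\in C_1M).$$
Axiom 3 gives $V\theta=p\theta V$ on $M$, and hence
$$V\theta^{(m)}=\theta^{(m+1)}V.\tag{2}$$

### 1.3. The product of modules

For torsion modules write $D_1*D_2=\operatorname{Tor}_1^W(D_1,D_2)$. This product is associative, with unit $W[1/p]/W$. Put $P=D_1*\dots*D_r$.

Elements $x_j\in D_j$ killed by $p^n$ define maps $p^{-n}W/W\to D_j$, $p^{-n}\mapsto x_j$. The product of these is a map $p^{-n}W/W\to P$. Denote the image of $p^{-n}$ by $\langle x_1,\dots,x_r\rangle_n$. These symbols are multilinear and generate $P$.

Now let the $D_j$ be classical modules. Put $D^\sigma=W\otimes_{\sigma,W}D$ and $x^\sigma=1\otimes x$. Let $P_j$ be $P$ with $D_j$ replaced by $D_j^\sigma$. Functoriality gives $\sigma$-linear maps $\varphi:P\to P$ and $\varphi_j:P\to P_j$, and linear maps $v_j:P\to P_j$:
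$$\begin{aligned}
\varphi\langle x_1,\dots,x_r\rangle_n&=\langle Fx_1,\dots,Fx_r\rangle_n,\\
\varphi_j\langle x_1,\dots,x_r\rangle_n&=\langle Fx_1,\dots,x_j^\sigma,\dots,Fx_r\rangle_n,\\
v_j\langle x_1,\dots,x_r\rangle_n&=\langle x_1,\dots,(Vx_j)^\sigma,\dots,x_r\rangle_n.
\end{aligned}$$
Consider the sequences $f=(f_n)_{n\ge0}$ in $P$ satisfying
$$\varphi_j(f_{n+1})=v_j(f_n)\qquad\text{for all }j,n,\tag{3}$$
with the operations
$$(cf)_n=\sigma^{-n}(c)f_n,\qquad (Vf)_n=f_{n+1},\qquad (Ff)_n=\varphi(f_n).$$
Equation (3) implies $\varphi(f_{n+1})=pf_n$, and we have $v_j\varphi=p\varphi_j$. So the operations preserve (3), and $FV=VF=p$. Let $\mathsf T(D_1,\dots,D_r)$ be the classical module of **$V$-finite** solutions of (3).

For Dieudonné modules $M_j\subset D_j$ over $k$, the product $P_C=M_1*\dots*M_r$, taken over $C$, is a form of $P$. The Leibniz rule on symbols defines $\theta$ on $C_1P_C$, and hence $\theta^{(n)}$ on $C_{n+1}P_C$. (To see that this is well defined, apply functoriality of Tor over the dual numbers $C_1[\varepsilon]$ to the semilinear automorphisms $1+\varepsilon\theta$.) Put
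$$\mathsf T(M_1,\dots,M_r)=\{f\in\mathsf T(D_1,\dots,D_r): f_n\in C_nP_C\text{ for all }n\},\qquad(\theta f)_n=\theta^{(n)}f_n.$$

### 1.4. Results

Call an affine group *$p$-adic* if each of its finite type quotients is killed by a power of $p$. For any affine group $G$, the group $G^\wedge=\varprojlim G/p^nG$ is $p$-adic. The group $G'=\varprojlim_{p\nmid n}G/nG$ is pro-étale, and we view it as a profinite Galois module.

**Theorem A.** For every field $k$ of characteristic $p$ there is an anti-equivalence $G\mapsto M(G)$ from $p$-adic affine groups to Dieudonné modules over $k$. For perfect $k$ it is the classical Dieudonné functor.

**Theorem B (main theorem).** Let $G_1,\dots,G_r$, with $r\ge2$, be affine groups over any field of characteristic $p$.

1. Their tensor product exists and commutes with algebraic field extensions. It is the product of the $p$-adic group $G_1^\wedge\otimes\dots\otimes G_r^\wedge$ and the completed tensor product of the Galois modules $G_j'$.
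2. If the $G_j$ are $p$-adic, then $\mathsf T(M(G_1),\dots,M(G_r))$ is a Dieudonné module over $k$, and there is a natural isomorphism
$$M(G_1\otimes\dots\otimes G_r)\cong\mathsf T\bigl(M(G_1),\dots,M(G_r)\bigr).$$

**Corollary C.** Let $G_1,\dots,G_r$ be nonzero unipotent groups, $r\ge2$, and let $G$ be their tensor product.

1. $G$ is unipotent if and only if at most one $G_j$ fails to be geometrically reduced.
2. If $k$ is imperfect and $G$ is not unipotent, then $G$ is not a product of a unipotent group and a group of multiplicative type.
3. If all $G_j$ are geometrically reduced, then $f\mapsto f_0$ identifies $M(G)$ with $M(G_1)*\dots*M(G_r)$.

Moreover, $(\alpha_p\otimes\alpha_p)\otimes\mathbb G_a\not\cong\alpha_p\otimes(\alpha_p\otimes\mathbb G_a)$ over every field of characteristic $p$.

For example, $M(\alpha_p\otimes\alpha_p)$ consists of the $V$-finite sequences with $f_n\in k^{1/p^n}$. For $k$ separably closed, the characters over $K$ are the constant sequences $(c,c,\dots)$ with $c\in K$. Such a sequence lies in the form only when $c\in k$, which records the non-split extension.

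**What is new.** Theorem B(2) removes the perfectness hypothesis of [BC] and determines the extension. For non-finite groups it also goes further over perfect fields: one formula covers both factors, and it holds for all $r$. By non-associativity, the case $r>2$ does not follow by iteration. The existence statement is formal. Theorem A is the version of the classification that the formula requires, and its unipotent case is essentially Schoeller's theorem.

The remark closing §9 of the 2018 version of [BC] argues against a uniform formula. The count made there includes forms on indecomposables that do not extend to continuous pairings. No proof below depends on [BC].

**Sources of ideas.** The relations (3) are those of [BC] for $r=2$, and are dual to those of [Go, H1]. Axiom 3 is modelled on crystalline Dieudonné theory. Section 3 uses Fontaine's ghost map [Fo] and a variant of Schoeller's Cohen functor. Lemma 4.2 adapts Cartier descent. Proposition 5.1 is a covector analogue of the Künneth formula for Witt vectors in [AN].

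## 2. Proof of Theorem B(1)

Affine groups form the pro-category of the artinian abelian category of affine groups of finite type [DG, V §2]. On the latter, the functor $H\mapsto\operatorname{Mult}(G_1,\dots,G_r;H)$ of multilinear morphisms is left exact, hence pro-representable. This proves existence.

Write $G=\bigotimes G_j$. For a finite extension $k'/k$, Weil restriction gives
$$\operatorname{Hom}_{k'}(G_{k'},H)=\operatorname{Mult}_k(G_\bullet;\operatorname{Res}_{k'/k}H)=\operatorname{Mult}_{k'}(G_{\bullet,k'};H).$$
A finite type group over an algebraic extension descends to a finite subextension, and so do the morphisms into it considered here. This proves compatibility with base change.

Let $\beta:\prod G_j\to H$ be multilinear, with $H$ of finite type. It factors through finite type quotients of the $G_j$, so assume these are of finite type. For sufficiently divisible $n$, each $S_j=nG_j$ is a torus, as one checks over $\bar k$.

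Since $S_2$ is divisible, $\beta$ vanishes on $S_1[m]\times S_2\times G_3\times\dots\times G_r$ for all $m$. The $S_1[m]$ are schematically dense in $S_1$, so $n^2\beta=0$. Thus $\beta$ factors through $\prod G_j/n^2G_j$.

Split each factor into its $p$-primary part and its finite étale prime-to-$p$ part. The mixed terms of $\beta$ vanish. A multilinear morphism from finite étale groups is an equivariant multilinear map on points over a separable closure. This gives the decomposition, and shows that a tensor product of $p$-adic groups is $p$-adic. ∎

**In §§3–6, $k$ is separably closed**, so $K$ is algebraically closed. We descend in §7.

## 3. Covectors over the Cohen ring

For a commutative $K$-algebra $A$, possibly without unit, let $CW(A)=\varinjlim\mathbb W_n(A)$ be the module of finitely supported Witt covectors [Fo, Ch. II]. This functor is exact. Each covector is uniquely a finite sum $\sum e_n(a_n)$, where $e_n(a)$ has the single entry $a$ in position $-n$. With $e_n=0$ for $n<0$,
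$$Fe_n(a)=e_n(a^p),\qquad Ve_n(a)=e_{n-1}(a),\qquad [c]e_n(a)=e_n(c^{1/p^n}a).$$
Also, $e_n(a+b)-e_n(a)-e_n(b)$ is a sum of terms $e_i(Q(a,b))$, with $i<n$ and $Q$ an integer polynomial divisible by $ab$. Hence, if a set spans $A$ additively, its images under the $e_n$ span $CW(A)$ additively.

For a $k$-algebra $A$, put $A_{(m)}=A\otimes_kk_m$ and $A_K=A\otimes_kK$. Let $\mathcal C(A)\subset CW(A_K)$ be the $C$-span of the $e_n(a)$ with $a\in A$. Clearly
$$F\mathcal C(A)\subset\mathcal C(A),\qquad V^m\mathcal C(A)=C_m\mathcal C(A).\tag{4}$$

**Lemma 3.1.** For every $k$-algebra $A$, possibly without unit, $\mathcal C(A)$ is a form of $CW(A_K)$.

*Proof.* Filter both modules by the spans of the $e_i$ with $i\le n$. If $\tilde c\in C$ lifts $c\in k$, then $\tilde c^{\,p^n}\equiv[c]^{p^n}$ modulo $p^{n+1}$, so $e_n(ca)=\tilde c^{\,p^n}e_n(a)$. Also $pe_n(a)=e_{n-1}(a^p)$. Hence $e_n$ induces a surjection $k\otimes_{\sigma^n,k}A\to\operatorname{gr}_n\mathcal C(A)$. The composite
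$$K\otimes_{\sigma^n,k}A\twoheadrightarrow W\otimes_C\operatorname{gr}_n\mathcal C(A)\to\operatorname{gr}_nCW(A_K)=A_K$$
is the bijection $c\otimes a\mapsto c^{1/p^n}a$. So the second map is bijective. Conclude by induction on $n$. ∎

Let $R$ be a polynomial ring over $k$. Let $\tilde R$ and $\tilde R_W$ be the polynomial rings on the same variables over $C$ and $W$. The last ghost component of truncated Witt vectors gives a $W$-linear map
$$g:CW(R_K)\to\tilde R_W[1/p]/\tilde R_W,\qquad e_n(a)\mapsto p^{-n-1}\tilde a^{\,p^n},$$
where $\tilde a$ is any lift of $a$. It is injective, as one sees from the highest nonzero entry, because $R_K$ is reduced. By Lemma 3.1 and (1),
$$\mathcal C(R)=g^{-1}(\tilde R[1/p]/\tilde R).\tag{5}$$

**Lemma 3.2.** There is a unique structure of Dieudonné module over $k$ on $\mathcal C(A)$ for which all $e_n(a)$, $a\in A$, are horizontal. The same construction for $A_{(m)}$ over $k_m$ gives $C_m\mathcal C(A)$ with the operators $\theta^{(m)}$. Moreover,
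$$\theta e_n(c)=e_0(c^{p^n-1}\partial c)\qquad(c\in A_{(1)}),\tag{6}$$
where $\partial$ acts on $A\otimes_kk_1$ through $k_1$.

*Proof.* For $A=R$, let $\partial$ act on coefficients in $C_1\otimes_C(\tilde R[1/p]/\tilde R)$. For $c\in R_{(1)}$,
$$\partial(p^{-n-1}\tilde c^{\,p^n})=p^{-1}\tilde c^{\,p^n-1}\partial\tilde c=g\bigl(e_0(c^{p^n-1}\partial c)\bigr).$$
This vanishes for $c\in R$. So $g\theta=\partial g$ defines $\theta$ on $C_1\mathcal C(R)$, and (6) holds.

For $A=R/I$, the kernel of $C_1\mathcal C(R)\to C_1\mathcal C(A)$ is $C_1\mathcal C(I)$, by Lemma 3.1. It is generated by horizontal elements, so $\theta$ descends. Axiom 3 holds on the generators.

Finally, $C_m\mathcal C(A)$ is contained in the form constructed over $k_m$, so the two are equal. Both operators on it obey the same Leibniz rule and kill the $e_n(a)$, $a\in A$. ∎

The next lemma will let us take logarithms, although the nilradical of $A_K$ need not be defined over $k$.

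**Lemma 3.3.** If $a\in A_K$ is nilpotent, then for all large $n$ the covector $e_n(a)$ lies in $\mathcal C(A)$ and is horizontal.

*Proof.* Write $A$ as a quotient of a polynomial ring $R$. Lift $a$ to an element of some $R_{(m)}$, still denoted $a$. Let $n\ge2m$ and $I=a^{p^{n-m}}R_K$. For large $n$ the ideal $I$ maps to zero in $A_K$. So it suffices to find $y\in\mathcal C(R)$ such that $y-e_{n+1}(a)$ and all $\theta_ty$ lie in $CW(I)$.

By (4) and Lemma 3.2 there is $x\in\mathcal C(R)$ with $V^mx=e_{n-m}(a)$. Then $z=e_n(a)-x$ is killed by $V^m$. So is $\theta x$, because (2) gives $V^m\theta x=\theta^{(m)}e_{n-m}(a)=0$. In particular, $p^m$ kills $z$ and $\theta x$.

Put $\alpha=\tilde a^{\,p^n}$. For $i<m$ we have $\alpha^{p-1}g(e_i(b))=g(e_i(a^{(p-1)p^{n-i}}b))$. Hence
$$\alpha^{p-1}g(\ker V^m)\subset g(CW(I)).\tag{7}$$
Write $g(x)=p^{-n-1}h$ with $h\in\tilde R$. Then $h=\alpha-p^{n+1}\zeta$, where $\zeta\in p^{-m}\tilde R_W$ represents $g(z)$. Since $2(n+1-m)\ge n+2$, the binomial formula gives
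$$p^{-n-2}h^p=g(e_{n+1}(a))-\alpha^{p-1}g(z)\qquad\text{in }\tilde R_W[1/p]/\tilde R_W.$$
By (7), this equals $g(y)$ for some $y\in e_{n+1}(a)+CW(I)$. By (5), $y\in\mathcal C(R)$. Finally, $h\equiv\alpha$ modulo $p^m$, so
$$g(\theta y)=p^{-n-1}h^{p-1}\partial h=h^{p-1}g(\theta x)=\alpha^{p-1}g(\theta x).$$
This lies in $g(CW(I))$ by (7). ∎

### Adjoining logarithms

For a $K$-algebra $A$, put $\mu(A)=1+\operatorname{nil}(A)=\mu_{p^\infty}(A)$. Define the classical module
$$CW^+(A)=CW(A)\oplus(W\otimes_{\mathbb Z}\mu(A)),$$
where $\log u:=1\otimes u$ satisfies $V\log u=\log u$ and $F\log u=p\log u$.

Let $\widehat{\mathbb W}(A)$ be the group of finitely supported Witt vectors with nilpotent entries, and let $\mathsf s$ be its shift operator. The Artin–Hasse series $\operatorname{AH}(x)=\exp\sum_n x^{p^n}/p^n$ gives a homomorphism $E(w)=\prod\operatorname{AH}(w_i)$ and an exact sequence
$$0\to\widehat{\mathbb W}(A)\xrightarrow{1-\mathsf s}\widehat{\mathbb W}(A)\xrightarrow{E}\mu(A)\to0.\tag{8}$$
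Exactness is clear for algebras with zero multiplication, and follows in general by filtering nilpotent ideals.

The map $e_n(w)=\sum_ie_{n-i}(w_i)$ is additive in $w$, and
$$\sum_{n<N}e_n((1-\mathsf s)w)=e_{N-1}(w).\tag{9}$$
Put
$$\tau_N(w)=\log E(w)-\sum_{n<N}e_n(w).$$
Then $V\tau_{N+1}=\tau_N$ and $F\tau_N=p\tau_{N+1}$.

Now let $A$ be a $k$-algebra, and let $H\subset\mathcal C(A)$ be the subgroup of horizontal elements. Let $w\in\widehat{\mathbb W}(A_K)$. By Lemma 3.3, the class of $\tau_N(w)$ modulo $H$ is independent of $N$ for large $N$. By (8) and (9), it depends only on $E(w)$. The union of these classes is a subgroup $H^+\subset CW^+(A_K)$, which is an extension of $\mu(A_K)$ by $H$.

Let $\mathcal C^+(A)$ be the pushout of
$$\mathcal C(A)\leftarrow C\otimes_{\mathbb Z}H\to C\otimes_{\mathbb Z}H^+.$$
It is an extension of $C\otimes\mu(A_K)$ by $\mathcal C(A)$. By the five lemma it is a form of $CW^+(A_K)$, namely the $C$-span of $H^+$. The operators $\theta$ on $C_1\mathcal C(A)$ and $\partial\otimes1$ on $C_1\otimes H^+$ glue. Axioms 1 and 3 hold on the generators $e_n(a)$ and $\tau_N(w)$ with $N$ large.

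Thus $\mathcal C^+(A)$ is a Dieudonné module over $k$, functorial in $A$. As in Lemma 3.2, the construction for $A_{(m)}$ over $k_m$ gives $C_m\mathcal C^+(A)$ with $\theta^{(m)}$.

For a $p$-adic affine group $G$ with addition $m$, define $M(G)$ to be the module of primitive elements:
$$M(G)=\ker\bigl(m^*-\mathrm{pr}_1^*-\mathrm{pr}_2^*:\ \mathcal C^+(\mathcal O(G))\to\mathcal C^+(\mathcal O(G\times G))\bigr).$$
By flatness, it is a Dieudonné module over $k$, and a form of the module $D(G_K)$ of primitive elements of $CW^+(\mathcal O(G_K))$.

## 4. Proof of Theorem A

We use the classical theory over the algebraically closed field $K$, in the following form.

- The functor $U\mapsto\operatorname{Hom}(U,CW)$ is an anti-equivalence from unipotent groups to classical modules on which $V$ is locally nilpotent. It sends $\mathbb W_n$ to the module with one generator $x$ and the relation $V^nx=0$ [DG, V §1, 4.2–4.3].
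- A $p$-adic affine group is the product of a unipotent group and a diagonalizable group with $p$-primary torsion character group.
- By Fitting's lemma and Lang's theorem, a classical module splits as $D=D^u\oplus(W\otimes X)$, where $D^u=\bigcup\ker V^n$ and $X=D^{V=1}$.

Thus $G\mapsto D(G)$ is an anti-equivalence from $p$-adic affine groups over $K$ to classical modules. Moreover,
$$G(A)=\operatorname{Hom}(D(G),CW^+(A)).\tag{10}$$
Indeed, (10) holds for diagonalizable groups and for $\mathbb W_n$, and both sides commute with products and kernels.

### The extension invariant

Let $M\subset D$ be a Dieudonné module over $k$. The map $V^n:D\to D$ is linear if $W$ acts on the target through $\sigma^{-n}$, and $C_nM$ is a form of that target. Hence $M[n]=M\cap\ker V^n$ is a form of $\ker V^n$. By (1) and (2), both $M[n]$ and $M^u=\bigcup M[n]$ are Dieudonné submodules, and $VM[n+1]\subset C_1M[n]$.

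For a Dieudonné module $N$ with $N=N^u$, let $\mathcal E(N)$ be the group of pairs
$$(y,\omega)\in WN\times\bigoplus_{t\in B}N\quad\text{with}\quad Vy-y\in C_1N,\quad\omega_t=F\bigl(\omega_t+\theta_t(Vy-y)\bigr),$$
modulo the pairs $(z,\theta z)$ with $z\in N$.

The quotient $\bar M=M/M^u$ is a form of $D/D^u$, on which $V$ is bijective. So the inclusion $V^n\bar M\subset C_n\bar M$ of $C_n$-forms is an equality. The class of any $x\in X$ lies in some $C_n\bar M$ and is fixed by $V$. It therefore lies in $\bar M$.

Choose $y\in D^u$ with $m_x=x+y\in M$, and put $\omega=\theta m_x$. Then $Vy-y=Vm_x-m_x\in C_1M^u$, and axiom 3 gives $\omega=F(\omega+\theta(Vy-y))$. Since $F$ is locally nilpotent on $D/D^u$, each $\omega_t$ lies in $M^u$. We obtain a homomorphism
$$\delta_M:X\to\mathcal E(M^u),\qquad x\mapsto[y,\omega].$$

**Lemma 4.1.** Let $M\subset D$ and $M'\subset D'$ be Dieudonné modules over $k$. Let $\phi:D\to D'$ be a map of classical modules with $\phi(M^u)\subset M'^u$. Then $\phi$ restricts to a morphism $M^u\to M'^u$. It is a morphism $M\to M'$ if and only if $\delta_{M'}\phi=\phi_*\delta_M$ on $X$.

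*Proof.* The map $\Delta=\phi\theta-\theta\phi$ is $C_1$-linear on $C_1M^u$, and $\Delta=F\Delta V$ on $M^u$. So it vanishes on each $M[n]$, by induction.

By (1), $M$ is generated by $M^u$ and the $m_x$. The equality $\delta_{M'}(\phi x)=\phi_*\delta_M(x)$ says that for some $z\in M'^u$,
$$\phi m_x=m_{\phi x}+z,\qquad\phi\theta m_x=\theta m_{\phi x}+\theta z.$$
This is equivalent to $\phi m_x\in M'$ and $\phi\theta m_x=\theta\phi m_x$. ∎

**Lemma 4.2.** Let $A$ be a $k$-algebra with $A_K=A+\operatorname{nil}(A_K)$. Then $\delta=\delta_{\mathcal C^+(A)}$ gives an exact sequence
$$0\to\mu(A)\to\mu(A_K)\xrightarrow{\delta}\mathcal E(\mathcal C(A))\to0.$$

*Proof.* Write $\mathcal C=\mathcal C(A)$. Let $\mathcal E_m$ and $\delta_m$ be the objects attached to $A_{(m)}$ over $k_m$, which satisfies the same hypothesis.

Every $u\in\mu(A_{(m)})$ is $\operatorname{AH}(c)$ for a nilpotent $c\in A_{(m)}$, and
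$$\delta(u)=\Bigl[-\sum_{n<N}e_n(c),\,0\Bigr]\qquad(N\text{ large}).\tag{11}$$
The same formula holds for $\delta_m$, and shows that $\delta_m$ kills $\mu(A_{(m)})$.

Since $\theta^{(m+1)}=p\theta^{(m)}$ on $C_{m+1}\mathcal C$, the rule $[y,\omega]\mapsto[y,p\omega]$ defines maps $\mathcal E_m\to\mathcal E_{m+1}$ compatible with the $\delta_m$. Every class dies in some $\mathcal E_m$. Indeed, once $y\in C_m\mathcal C$, the class has a representative $(0,\omega')$, and $\omega'$ is torsion.

It therefore suffices to prove that $\delta$ induces an isomorphism
$$\mu(A_{(1)})/\mu(A)\to\ker(\mathcal E_0\to\mathcal E_1).\tag{12}$$
Applying this to each $A_{(m)}$ gives $\mu(A_{(m)})/\mu(A)\cong\ker(\mathcal E_0\to\mathcal E_m)$ by induction, and the lemma follows.

Let $[y,\omega]$ lie in the kernel in (12). Then $y\in C_1\mathcal C$, and $\eta=\omega-\theta y$ satisfies $p\eta=0$. The family $\eta$ depends only on the class.

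As $Vy\in C_1\mathcal C=V\mathcal C$, we may change the representative so that $Vy=0$. Then $y=e_0(a)$ with $a\in A_{(1)}$, and the equation for $\omega$ becomes $\eta+e_0(\partial a)=F\eta$. Applying $V$ gives $V\eta=p\eta=0$. Hence $\eta_t=e_0(b_t)$, where $b_t\in A_{(1)}$, almost all $b_t$ vanish, and
$$\partial_ta=b_t^p-b_t.\tag{13}$$
The common kernel of the $\partial_t$ on $A_{(1)}$ is $A$. So if all $b_t$ vanish, then $a\in A$ and the class is zero. Thus a class in the kernel is determined by $(b_t)$.

For $u=\operatorname{AH}(c)\in\mu(A_{(1)})$, formulas (6) and (11) show that $\delta(u)$ has
$$b_t=\sum_nc^{p^n-1}\partial_tc=\partial_tu/u.$$
This proves that (12) is injective.

For surjectivity, assume (13) and put $\nabla_t=\partial_t-b_t$ on $A_{(1)}$. Since $\partial_sb_t=-\partial_s\partial_ta=\partial_tb_s$, these operators commute. Also $\partial_t^p=\partial_t$ on $A_{(1)}$, so $\partial_t^{p-1}b_t=-\partial_ta=b_t-b_t^p$. Jacobson's formula gives
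$$\nabla_t^p=\partial_t^p-b_t^p-\partial_t^{p-1}(b_t)=\nabla_t.$$
Each element is killed by almost all $\nabla_t$, so $A_{(1)}$ is the sum of the joint eigenspaces. Each eigenspace is obtained from the joint kernel $L$ by multiplying by a monomial in the $t^{1/p}$. Hence $1=\sum c_il_i$ with $c_i\in A_{(1)}$ and $l_i\in L$.

Choose $c_i'\in A$ with $c_i-c_i'$ nilpotent. Since $L$ is an $A$-module, $u=\sum c_i'l_i$ lies in $L\cap\mu(A_{(1)})$. Then $\partial_tu/u=b_t$, so $\delta(u)$ is the given class. ∎

### The inverse functor

Put $G_M(A)=\operatorname{Hom}(M,\mathcal C^+(A))$. This is an fpqc sheaf on $k$-algebras, by (1), because $CW$ and $\mu$ are sheaves.

Let $A$ be a $K$-algebra, and let $\pi:A\otimes_kK\to A$ be multiplication. We claim that composition with $\pi$ is a bijection
$$G_M(A)\to\operatorname{Hom}(D,CW^+(A)).\tag{14}$$
Fix $\psi$ in the target. We show that it has a unique lift $\phi$.

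The map $V:\mathcal C(A)\to C_1\mathcal C(A)$ is onto. Its kernel $e_0(A)$ is mapped isomorphically by $\pi$ onto $\ker V\subset CW(A)$. Suppose $\phi$ has been constructed on $M[n]$, and extend it $W$-linearly. For $x\in M[n+1]$ there is then a unique $\phi(x)\in\mathcal C(A)$ with
$$V\phi(x)=\phi(Vx),\qquad\pi\phi(x)=\psi(x).$$
By uniqueness, this extends $\phi$, is $C$-linear and commutes with $F$. So $\psi$ has a unique lift $\phi^u$ on $M^u$.

By Lemma 4.1, extending $\phi^u$ to a lift on $M$ amounts to giving a homomorphism $\chi:X\to\mu(A_K)$ with
$$\pi\chi=\psi|_X,\qquad\delta\chi=\phi^u_*\delta_M.$$
The kernel of $\pi$ is a nil ideal, so Lemma 4.2 applies, and $\pi$ splits its exact sequence. Hence $(\pi,\delta):\mu(A_K)\to\mu(A)\times\mathcal E(\mathcal C(A))$ is bijective. So $\chi$ exists and is unique, which proves (14).

By (10), the restriction of $G_M$ to $K$-algebras is the $p$-adic affine group with module $D$. By faithfully flat descent, $G_M$ is a $p$-adic affine group over $k$. The evaluation maps $M\to M(G_M)$ and $G\to G_{M(G)}$ become the classical isomorphisms over $W$ and $K$. They are therefore isomorphisms. ∎

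## 5. A Künneth formula

In this section all algebras are over $K$. The product $*$ is left exact in each variable and commutes with filtered colimits. We use three further elementary facts.

**(T1)** Given linear maps $h_j$ out of $D_j$, the kernels of the $r$ induced maps on $P$ intersect in $\ker h_1*\dots*\ker h_r$. In particular, $P[p]=\bigotimes_KD_j[p]$ through the symbols $\langle\,\cdot\,\rangle_1$.

**(T2)** If $D_j=L_j[1/p]/L_j$ with $L_j$ free, then $P=L[1/p]/L$ with $L=\bigotimes L_j$, and $\langle p^{-n}h_1,\dots,p^{-n}h_r\rangle_n=p^{-n}h_1\otimes\dots\otimes h_r$.

**(T3)** If $p^sx_j=0$ and $s\le n$, then
$$\langle x_1,\dots,x_r\rangle_n=\langle p^{n-s}x_1,\dots,x_j,\dots,p^{n-s}x_r\rangle_s.$$
So the symbol vanishes if $p^s$ kills two entries and $n\ge2s$. By naturality it suffices to check (T3) for submodules of $W[1/p]/W$, where it follows from (T2).

**Proposition 5.1.** Let $A=A_1\otimes\dots\otimes A_r$, where the $A_j$ need not have units. There is a unique $W$-linear map
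$$\lambda:CW(A)\to CW(A_1)*\dots*CW(A_r),\qquad e_n(a_1\otimes\dots\otimes a_r)\mapsto\langle e_na_1,\dots,e_na_r\rangle_{n+1}.$$
The map $\Lambda(x)=(\lambda V^nx)_{n\ge0}$ is an isomorphism from $CW(A)$ onto $\mathsf T(CW(A_1),\dots,CW(A_r))^u$.

*Proof.* The displayed covectors generate $CW(A)$ additively, which gives uniqueness.

For polynomial rings, the ghost maps and (T2) embed source and target in one module, in which the two displayed elements coincide. So $\lambda$ exists.

Next let $A_j=R_j/I_j$ with $R_j$ polynomial. The kernel of $CW(\bigotimes R_j)\to CW(A)$ is generated by the $e_n(a_1\otimes\dots\otimes a_r)$ with some $a_j\in I_j$. Their symbols map to zero, so $\lambda$ descends. For algebras without unit, adjoin units and restrict.

On generators, $\lambda F=\varphi\lambda$ is clear. The identity $\varphi_j\lambda V=v_j\lambda$ follows from (T3) and $pe_n=Fe_{n-1}$. So $\Lambda$ is a map of classical modules.

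By (T1), the kernel of $V$ on $\mathsf T$ is
$$\bigcap_j\ker v_j=e_0(A_1)*\dots*e_0(A_r)=A.$$
Thus $\Lambda$ is bijective on the kernels of $V$. As $V$ is locally nilpotent on $CW(A)$, the map $\Lambda$ is injective.

For surjectivity, let $V^nf=0$. By induction on $n$, and because $V$ is onto on $CW(A)$, we have $Vf=\Lambda(Vx)$ for some $x$. Then $f-\Lambda x$ is killed by $V$, so it lies in the image. ∎

It remains to treat the $V$-fixed part of $\mathsf T(D_1,\dots,D_r)$. We identify it with
$$\operatorname{Fix}(D_1,\dots,D_r)=\{b\in P:\varphi_jb=v_jb\text{ for all }j\}.$$

**Lemma 5.2.** If $D_1=D_1^u$ and $F$ is injective on $D_2,\dots,D_r$, then $\operatorname{Fix}(D_1,\dots,D_r)=0$.

*Proof.* Put $Q=D_2*\dots*D_r$. An element $b$ of $\operatorname{Fix}$ lies in $(\ker V^n)*Q$ for some $n$. If $n\ge1$, then $\varphi_1b=v_1b$ lies in $(\ker V^{n-1})^\sigma*Q$. By left exactness, $\varphi_1$ is injective on $(D_1/\ker V^{n-1})*Q$. Hence $b\in(\ker V^{n-1})*Q$, and by induction $b=0$. ∎

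Now let the $A_j$ be unital of finite type, with nilradicals $\mathfrak n_j$. Let $J\subset A$ be the ideal spanned by the pure tensors with at least two nilpotent factors.

For an index $j$, a tuple $\epsilon=(\epsilon_i)_{i\ne j}$ of idempotents, and $c\in A_j$, write
$$c\epsilon=\epsilon_1\otimes\dots\otimes c\otimes\dots\otimes\epsilon_r.$$
For $u\in\mu(A_j)$ put $u^\epsilon=1+(u-1)\epsilon$. Let $J_j=\bigoplus_\epsilon\mathfrak n_j\epsilon$, where $\epsilon$ runs over tuples of primitive idempotents. The sum $J+\sum J_j$ is direct, and $J_iJ_j\subset J$ for $i\ne j$. So $\mu(A)$ contains the direct product
$$Y=(1+J)\times\prod_j(1+J_j),\qquad\text{where }1+J_j=\prod_\epsilon\mu(A_j)^\epsilon.$$

Define a linear map $\iota_\epsilon:CW^+(A_j)\to CW^+(A_1)*\dots*CW^+(A_r)$ by
$$\iota_\epsilon(x)=\langle e_{s-1}\epsilon_1,\dots,x,\dots,e_{s-1}\epsilon_r\rangle_s\qquad(p^sx=0).$$
By (T3), this does not depend on $s$. Extend $\lambda$ linearly to $CW(A)\oplus(W\otimes Y)$ by
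$$\lambda(\log E(w))=\sum_n\lambda e_n(w)\quad(w\in\widehat{\mathbb W}(J)),\qquad\lambda(\log u^\epsilon)=\iota_\epsilon(\log u).\tag{15}$$

We check that the first formula makes sense. Filtering by powers of $J$ shows that $\widehat{\mathbb W}(J)$ is generated by the $\mathsf s^i[a]$, with $a$ a pure tensor having two nilpotent factors. If $a_j^{p^s}=0$, then $p^s$ kills all $e_n(a_j)$. So $\lambda e_n(w)=0$ for large $n$, by (T3). By (8) and (9), the sum depends only on $E(w)$.

The extended map is natural in the $A_j$, since $e_n$ is additive on orthogonal idempotents.

**Proposition 5.3.** The map $\Lambda(x)=(\lambda V^nx)_n$ is an isomorphism
$$CW(A)\oplus(W\otimes Y)\cong\mathsf T(CW^+(A_1),\dots,CW^+(A_r)).$$

*Proof.* Decompose the target by choosing in each slot either $CW(A_j)$ or $W\otimes\mu(A_j)$. Call a slot of the second kind *multiplicative*.

If slot $j$ is multiplicative, then $v_j$ is bijective, so $V$ is injective on that summand by (3). Proposition 5.1 therefore accounts for all of $\mathsf T^u$. It remains to show that $\lambda\circ\log$ maps $Y$ bijectively onto $\operatorname{Fix}$. We treat the summands in turn.

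*At least two multiplicative slots.* Let $j$ be one of them. On any other, $F=pV^{-1}$. So $v_j^{-1}\varphi_j=p\gamma$ for an additive map $\gamma$. An element of $\operatorname{Fix}$ then satisfies $b=\gamma^n(p^nb)=0$ for large $n$.

*Exactly one multiplicative slot,* say the first. Put $Q=CW(A_2)*\dots*CW(A_r)$. Then $P=\operatorname{Tor}_1^{\mathbb Z}(\mu(A_1),Q)$, and $v_1^{-1}\varphi_1$ is induced by $\varphi$ on $Q$. So the solutions of $\varphi_1b=v_1b$ form the group $\operatorname{Tor}_1^{\mathbb Z}(\mu(A_1),Q^{\varphi=1})$. Consider
$$\bigoplus_\epsilon\mathbb Q_p/\mathbb Z_p\to Q^{\varphi=1},\qquad p^{-s}\mapsto\langle e_{s-1}\epsilon_2,\dots,e_{s-1}\epsilon_r\rangle_s.\tag{16}$$
The operator $F$ maps $CW(A_i)[p]$ into $\ker V$. So by (T1), a $\varphi$-fixed element of $Q[p]$ lies in $A_2\otimes\dots\otimes A_r$, where $\varphi$ is the $p$th power map. The solutions of $q^p=q$ in this ring have the primitive idempotents as an $\mathbb F_p$-basis. Thus (16) is bijective on $p$-torsion. Its source is divisible and both groups are $p$-primary, so it is bijective.

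The solutions of $\varphi_1b=v_1b$ are therefore $\bigoplus_\epsilon\iota_\epsilon(\log\mu(A_1))$, a copy of $1+J_1$. They also satisfy $\varphi_ib=v_ib$ for $i>1$, because $F\log u=p\log u$, $Fe_n(\epsilon_i)=e_n(\epsilon_i)$ and $Ve_n(\epsilon_i)=pe_n(\epsilon_i)$.

*No multiplicative slot.* The identity $v_j\lambda e_n=\varphi_j\lambda e_{n-1}$ shows that (15) gives a map
$$1+J\to\operatorname{Fix}(CW(A_1),\dots,CW(A_r)).\tag{17}$$
It is defined for all algebras $A_j$, possibly without unit, whose nilradicals are nilpotent. We prove that it is bijective in this generality.

Consider $0\to I\to A_j\to A_j/I\to0$ with $I\subset\mathfrak n_j$. The source of (17) takes this to a short exact sequence, and the target takes it to a left exact sequence. By the snake lemma, bijectivity for $I$ and $A_j/I$ implies bijectivity for $A_j$. We may thus assume that each $A_j$ is reduced or has zero multiplication.

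If at most one $A_j$ is non-reduced, then $J=0$, and the target vanishes by Lemma 5.2.

Otherwise two of the $A_j$ have zero multiplication. Then $J=A$, $A^2=0$, and all $\varphi_j$ vanish. The target is $\bigcap\ker v_j=A$. For a pure tensor $a$, (T3) gives $\lambda e_n(a)=0$ for $n\ge1$. So (17) is the bijection $1+a\mapsto a$. ∎

## 6. Proof of Theorem B(2)

First let the $G_j$ be $p$-adic of finite type. Put $G=\bigotimes G_j$, $O_j=\mathcal O(G_j)$, $O=\bigotimes_kO_j$, $A_j=(O_j)_K$ and $A=O_K$. Write $M_j=M(G_j)$ and $D_j=D(G_{j,K})$.

**Step 1: the isomorphism over $K$.** By §2, $G_K$ is the tensor product of the $G_{j,K}$. Apply its universal property to the targets $\mathbb W_n$ and $\mu_{p^n}$. This identifies $D(G_K)$ with the elements of $CW^+(A)$ that are primitive in each variable.

We claim that every multilinear $\beta:\prod G_{j,K}\to\mathbb G_m$ lies in $Y$. Split each $G_{j,K}$ into its unipotent and diagonalizable factors. By multilinearity we may assume that $\beta$ factors through one of the two in each variable.

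Suppose it factors through the diagonalizable factor in variable $j$. Then $\beta$ is a locally constant map from the product of the other groups to the character group of that factor. So $\beta\in1+J_j$.

Otherwise $\beta$ factors through the unipotent factor in every variable. Fixing $K$-points in all variables except $j$ gives a character of a unipotent group, which is trivial. So $\beta=1$ on $G_{j,K}\times\prod_{i\ne j}(G_{i,K})_{\rm red}$ for each $j$. Therefore
$$\beta-1\in\bigcap_j\sum_{i\ne j}\mathfrak n_iA=J,$$
where the equality is seen by choosing vector space complements to the $\mathfrak n_i$. This proves the claim.

Now take the elements that are primitive in each variable on both sides of Proposition 5.3. By naturality and (T1), we obtain an isomorphism
$$\Lambda:D(G_K)\xrightarrow{\ \sim\ }\mathsf T(D_1,\dots,D_r).$$

**Step 2: $\Lambda$ respects the structure over $k$.** The $W$-module $CW(A)\oplus(W\otimes Y)$ is generated by the following horizontal elements of $\mathcal C^+(O)$, where $N$ is large:

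- $e_n(a_1\otimes\dots\otimes a_r)$ with $a_j\in O_j$;
- $\tau_N(w)$ with $w\in\widehat{\mathbb W}(J)$;
- $\tau_N([c\epsilon])$ with $c\in\mathfrak n_j$.

By (1), their $C$-span is the intersection of this module with $\mathcal C^+(O)$. So their $C$-span contains $M(G)$.

By (15), their images under $\lambda$ are respectively
$$\langle e_na_1,\dots,e_na_r\rangle_{n+1},\qquad 0,\qquad\iota_\epsilon(\tau_N([c])).$$
The idempotents of $A_i$ lie in $O_i$, as $K/k$ is purely inseparable. So these images are horizontal elements of $\mathcal C^+(O_1)*\dots*\mathcal C^+(O_r)$.

Using (1) again, we conclude that $\lambda$ maps $M(G)$ into $P_C=M_1*\dots*M_r$ and commutes with every $\theta^{(n)}$. Since $V^nM(G)\subset C_nM(G)$, we get $\Lambda M(G)\subset\mathsf T(M_1,\dots,M_r)$. By (2),
$$(\Lambda\theta x)_n=\lambda\theta^{(n)}V^nx=\theta^{(n)}(\Lambda x)_n.$$

**Step 3: surjectivity over $k$.** Let $x\in D(G_K)$ satisfy $\lambda V^nx\in C_nP_C$ for all $n$. Choose a submodule $N\subset M(G)$ of finite length with $x\in WN$. The maps $\lambda V^n$ are jointly injective, so finitely many of them give an injection
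$$WN\hookrightarrow\bigoplus_{n\le n_0}P.$$
This map is linear when $W$ acts on the $n$th summand through $\sigma^{-n}$. For that action, $\bigoplus C_nP_C$ is a form of the target. It contains the images of $N$ and of $x$. By (1), $x\in N$. Hence $\Lambda M(G)=\mathsf T(M_1,\dots,M_r)$.

**Step 4: arbitrary $p$-adic groups.** Both sides of the formula are filtered unions over the finite type quotients of the $G_j$. On the left, this holds because a multilinear morphism to a finite type group factors through such quotients. On the right, all entries of a $V$-finite sequence lie in one finite length submodule of $P$, and $*$ is left exact and commutes with filtered colimits. The theorem follows by naturality. ∎

## 7. Galois descent

Let $k$ be any field of characteristic $p$, with separable closure $k^s$ and Galois group $\Gamma$. Then $B$ is a $p$-basis of $k^s$. Modulo $p^n$, the rings $C_m$ and $W$ for $k^s$ are Galois extensions, with group $\Gamma$, of those for $k$. The $\partial_t$ commute with $\Gamma$.

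So Dieudonné modules over $k$ are equivalent to Dieudonné modules over $k^s$ with a discrete semilinear $\Gamma$-action. The same holds for Hopf algebras.

The constructions of §§3–6 commute with $\Gamma$ by transport of structure. A semilinear action on a $p$-adic group $G$ over $k^s$ is discrete on $\mathcal O(G)$ if and only if it is discrete on $M(G)$. One direction is clear from the construction. For the other, (10) shows that $G_{\bar k}$ embeds in a product of groups $\mathbb W_n$ and $\mathbb G_m$. So $\mathcal O(G_{\bar k})$ is generated by characters and by entries of primitive covectors, all of which have open stabilizers.

Hence $M(G)=M(G_{k^s})^\Gamma$ gives Theorem A over $k$.

The tensor product commutes with extension to $k^s$, by §2. The $\Gamma$-invariant sequences in $\mathsf T$ over $k^s$ are those with entries in the modules $C_nP_C$ for $k$. Their $V$-finiteness can be tested over either field, because
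$$W(\bar k)\otimes_WP[p^n]^{\mathbb N}\to(W(\bar k)\otimes_WP)^{\mathbb N}$$
is injective, $W(\bar k)/p^n$ being free over $W/p^n$. Taking invariants proves Theorem B(2) over $k$. ∎

## 8. Proof of Corollary C

We may assume that $k$ is separably closed, which does not affect whether it is perfect. Put $D_j=D(G_{j,K})$. The operator $F$ corresponds to the Frobenius morphism, so $G_j$ is geometrically reduced exactly when $F$ is injective on $D_j$. By Theorem B, the character group of $G_K$ is $\operatorname{Fix}(D_1,\dots,D_r)$.

**(1)** If at most one $G_j$ is not geometrically reduced, this group vanishes by Lemma 5.2, so $G$ is unipotent.

Otherwise choose nonzero $x_j\in D_j$ with $Vx_j=0$ for all $j$, and $Fx_j=0$ for two indices. Then $b=\langle x_1,\dots,x_r\rangle_1$ is nonzero. All $v_j$ and $\varphi_j$ kill $Kb$, so $Kb\subset\operatorname{Fix}$.

**(2)** Suppose $G$ is such a product. Then all characters of $G_K$ are defined over $k$, so their logarithms lie in $M(G)$. Hence $Kb\subset P_C$. By (1), $Kb=Wb\cap P_C=kb$, so $K=k$.

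**(3)** The $\varphi_j$ are injective, so $f\mapsto f_0$ is injective on $\mathsf T(D_1,\dots,D_r)$. Given a symbol $\langle x_1,\dots,x_r\rangle_n$, injectivity of $F$ shows that $p^{n-i}V^ix_j=0$ for $i\le n$. Put
$$f_i=\langle V^ix_1,\dots,V^ix_r\rangle_{n-i}\quad(i<n),\qquad f_i=0\quad(i\ge n).$$
This sequence satisfies (3), by (T3). So $f\mapsto f_0$ is bijective over $W$, and hence on the forms.

**Non-associativity.** For every affine group $H$, the group $H\otimes\mathbb G_a$ is unipotent. To see this, pass to $K$ and split $H$. Part (1) handles the unipotent factor. For the diagonalizable factor $S$, a bilinear map $S\times\mathbb G_a\to\mathbb G_m$ is a homomorphism from $\mathbb G_a$ to a constant group, hence trivial.

In particular, $(\alpha_p\otimes\alpha_p)\otimes\mathbb G_a$ and $\alpha_p\otimes\mathbb G_a$ are unipotent. The latter is nonzero, because multiplication $\alpha_p\times\mathbb G_a\to\mathbb G_a$ is a nonzero bilinear map. Its module has $F=0$, because $\varphi=0$. So it is not geometrically reduced, and by part (1) the group $\alpha_p\otimes(\alpha_p\otimes\mathbb G_a)$ is not unipotent. ∎

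## References

- [AN] B. Antieau, T. Nikolaus, *Cartier modules and cyclotomic spectra*, J. Amer. Math. Soc. 34 (2021); arXiv:1809.01714.
- [BC] T. Bauer, M. Carlson, *Tensor products of affine and formal abelian groups*, Doc. Math. 24 (2019), 2525–2582; arXiv:1804.10153.
- [BM] P. Berthelot, W. Messing, *Théorie de Dieudonné cristalline III*, in The Grothendieck Festschrift I, Birkhäuser, 1990.
- [Bo] N. Bourbaki, *Algèbre commutative*, Chapitre IX.
- [DG] M. Demazure, P. Gabriel, *Groupes algébriques, Tome I*, Masson, 1970.
- [dJ] A. J. de Jong, *Finite locally free group schemes in characteristic $p$ and Dieudonné modules*, Invent. Math. 114 (1993).
- [Fo] J.-M. Fontaine, *Groupes $p$-divisibles sur les corps locaux*, Astérisque 47–48 (1977).
- [Go] P. Goerss, *Hopf rings, Dieudonné modules, and $E_*\Omega^2S^3$*, Contemp. Math. 239 (1999).
- [H1] M. H. Hedayatzadeh, *Exterior powers of Barsotti–Tate groups*, arXiv:1009.2460.
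- [H2] M. H. Hedayatzadeh, *Tensor operations on group schemes*, arXiv:1908.05452.
- [KM] C. Kothari, J. Mundinger, *Cartier–Dieudonné theory of connected group schemes*, arXiv:2609.30586.
- [MM] K. Madapusi, S. Mondal, *Perfect $F$-gauges and finite flat group schemes*, arXiv:2509.01573.
- [Sc] C. Schoeller, *Groupes affines, commutatifs, unipotents sur un corps non parfait*, Bull. Soc. Math. France 100 (1972), 241–300.
- [Ta] M. Takeuchi, *On the structure of commutative affine group schemes over a non-perfect field*, Manuscripta Math. 16 (1975), 101–136.
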